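\documentclass[10pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\bC}{\mathbf C}
\newcommand{\K}{\mathbf K}
\newcommand{\D}{\mathbf D}
\newcommand{\Db}{\mathbf D^{\mathsf b}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\resdim}{res.dim}
\DeclareMathOperator{\smod}{mod}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Two-sided resolutions and unbounded derived equivalences}
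\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18G80, 18G10, 18E05}
\keywords{(One-sided) exact categories, preresolving subcategories, unbounded derived categories}

\begin{document}

\begin{abstract}
Henrard and van Roosmalen showed that a preresolving subcategory $\cA$ of a deflation-exact category $\cE$ has the same unbounded derived category as $\cE$, provided that the resolution dimensions are uniformly bounded.

We replace this sufficient condition by a criterion which applies to every exact functor $\cA\to\cE$ between one-sided exact categories. The functor induces equivalences on $\D^-$, $\D^+$ and $\D$ if and only if it is fully faithful on $\Db$ and every object of $\cE$ is a summand, in $\Db(\cE)$, of a complex over $\cA$ lying in a fixed interval of degrees. No generation or closure condition is needed.

We also treat equivalences which do not come from a functor $\cA\to\cE$. An equivalence of bounded derived $\infty$-categories extends compatibly to $\D^-$, $\D^+$ and $\D$ if and only if it and its inverse have finite amplitude. As a consequence, exact categories with countable coproducts and equivalent bounded derived categories have equivalent unbounded derived categories.
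\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The usual way to compare the derived categories of two exact categories is to resolve the objects of one by objects of the other. A right bounded complex can be resolved one degree at a time, starting on the right. An unbounded complex offers no such starting point, and one asks instead for a uniform bound on the length of the resolutions.

Henrard and van Roosmalen \cite{HvR} carried this out for one-sided exact categories. They call a full additive subcategory $\cA$ of a deflation-exact category $\cE$ \emph{preresolving} if every object of $\cE$ receives a deflation from an object of $\cA$, and $\cA$ contains the kernel of every deflation between its objects. Write $\resdim_\cA(E)$ for the minimal length of an $\cA$-resolution of $E$, and $\resdim_\cA(\cE)$ for the supremum over all $E$. By \cite[Theorem~1.1]{HvR}, the embedding of a preresolving subcategory induces an equivalence on $\D^-$. It induces one on $\Db$ if each $\resdim_\cA(E)$ is finite, and one on $\D$ if $\resdim_\cA(\cE)$ is finite.

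We determine what is actually needed for such equivalences. Let $F\colon\cA\to\cE$ be any exact functor between one-sided exact categories. The \emph{width} $\wid_F(E)$ of an object $E\in\cE$ is the least $n$ such that $E$ is a summand, in $\Db(\cE)$, of the image of a complex
\[0\to A^{-n}\to\cdots\to A^0\to\cdots\to A^n\to0\]
over $\cA$. Thus we allow resolutions which extend to both sides, and we work up to summands. The supremum of the widths is denoted by $\wid_F(\cE)$. Our first result combines Theorems~\ref{thm:minus} and~\ref{thm:unbounded} with Proposition~\ref{prop:growth}.

\begin{theorem}\label{thm:intro}
Let $F\colon\cA\to\cE$ be an exact functor between one-sided exact categories.
\begin{enumerate}
\item The functor $\D^-(F)$ is an equivalence if and only if $\Db(F)$ is full, reflects upper bounds on degrees up to a constant, and approximates every bounded complex, in the sense of conditions \textbf{D1}--\textbf{D3} of Theorem~\ref{thm:minus}.
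\item The functors $\D^-(F)$, $\D^+(F)$ and $\D(F)$ are all equivalences if and only if $\Db(F)$ is fully faithful and $\wid_F(\cE)<\infty$.
\item Assume that each object of $\cE$ has finite width, or that $\cE=\smod\Lambda$ for a finite-dimensional algebra $\Lambda$. Then the conditions in \textup{(2)} hold if and only if $\D(F)$ is an equivalence.
\end{enumerate}
\end{theorem}

For resolving subcategories, results under a uniform bound on the resolution dimension go back to \cite[Lemma~I.4.6]{Hartshorne}; see \cite[Proposition~5.14]{Stovicek} and, for a recent account, \cite[Proposition~A.3.3]{Positselski26}. The same bound underlies the $n$-resolving completions of \cite{LLS}. In Theorem~\ref{thm:intro}, the category $\cA$ need not generate or cogenerate $\cE$, and no closure property is assumed. For preresolving subcategories we obtain a converse to the theorem of Henrard and van Roosmalen: if all resolution dimensions are finite, then their uniform boundedness is necessary for the unbounded equivalence (Theorem~\ref{thm:comparison}). Some assumption is needed in part (3), see Example~\ref{ex:sharp}, and we do not characterize in full generality when $\D(F)$ alone is an equivalence.

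Many derived equivalences are not induced by a functor $\cA\to\cE$. Say that a functor $\Phi\colon\Db(\cA)\to\Db(\cE)$ has \emph{finite amplitude} if there is a $c$ such that $\Phi(\cA)\subseteq\D^{\ge-c}(\cE)\cap\D^{\le c}(\cE)$. In Section~\ref{sec:extension} we prove the following, where the subscript $\infty$ indicates the natural enhancement.

\begin{theorem}\label{thm:extension}
Let $\cA$ and $\cE$ be one-sided exact categories and let $\Phi\colon\Db_\infty(\cA)\to\Db_\infty(\cE)$ be an equivalence. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Both $\Phi$ and $\Phi^{-1}$ have finite amplitude.
\item The functor $\Phi$ extends to an equivalence $\D_\infty(\cA)\to\D_\infty(\cE)$ which restricts to equivalences on $\D^-$ and on $\D^+$.
\end{enumerate}
If $\cE$ is abelian, these are also equivalent to:
\begin{enumerate}[label=\textup{(\alph*)},start=3]
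\item The triangle functor underlying $\Phi$ extends to a triangle equivalence $\D(\cA)\to\D(\cE)$.
\end{enumerate}
\end{theorem}

For Quillen exact categories, the enhancement can be removed from the hypotheses.

\begin{corollary}\label{cor:Morita}
Let $\cA$ and $\cE$ be exact categories and let $G\colon\Db(\cA)\to\Db(\cE)$ be a triangle equivalence. If $G$ and $G^{-1}$ have finite amplitude, then there is a triangle equivalence $\D(\cA)\to\D(\cE)$ which agrees with $G$ on $\cA$ and restricts to equivalences on $\Db$, $\D^-$ and $\D^+$. The amplitude condition is automatic if each of $\cA$ and $\cE$ has countable coproducts or countable products.
\end{corollary}

For rings, the passage between the different derived categories goes back to Rickard \cite{Rickard}; see \cite{CHNS} for weakly approximable triangulated categories. Unbounded equivalences attached to (co)tilting objects are constructed in \cite{Stovicek,FMS,Virili}. The closest precedent for Theorem~\ref{thm:extension} is Virili's unbounded realization functor \cite[Theorems~B--E]{Virili}, which is built in a derivator with all homotopy limits and colimits, for a heart with enough injectives or projectives. We follow his strategy of extending first to half-bounded and then to unbounded complexes. The new point is that the limits and colimits one needs exist in the derived category of \emph{every} one-sided exact category. One cannot simply pass to a larger category instead, since already $\D(\smod R)\to\D(\operatorname{Mod}R)$ need not be full \cite{PS}. The language of Cauchy sequences is taken from Neeman \cite{NeemanMetrics}; enhanced completions are studied in \cite{CNS}.

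\section{Preliminaries}

We fix notation and prove some elementary estimates. All categories are small with respect to a suitable universe. By a \emph{summand} we mean a retract; in a triangulated category, every retract has a complement.

\subsection{One-sided exact categories}

Consider an additive category with an isomorphism-closed class of kernel-cokernel pairs $X\rightarrowtail Y\twoheadrightarrow Z$, called \emph{conflations}. The two maps are called an \emph{inflation} and a \emph{deflation}. The category is \emph{deflation-exact} if all maps $X\to0$ are deflations, deflations are closed under composition, and pullbacks of deflations exist and are deflations. It is \emph{one-sided exact} if it or its opposite is deflation-exact. In either case, split kernel-cokernel pairs are conflations. An additive functor is \emph{exact} if it preserves conflations.

From now on, $\cA$ and $\cE$ are one-sided exact, not necessarily on the same side. This setting is self-dual, so we may use the dual of any statement proved in it.

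We write $\bC^{\le m}$, $\bC^{\ge m}$ and $\bC^{[a,b]}$ for the classes of complexes concentrated in the indicated degrees, $\sigma$ for brutal truncations, and $\K(\cE)$ for the homotopy category. A complex $N$ is \emph{acyclic} if it is spliced from conflations $Z^i\rightarrowtail N^i\twoheadrightarrow Z^{i+1}$. This is a local condition: a complex is acyclic if, in each finite range of degrees, it agrees with some acyclic complex.

\begin{lemma}[{\cite[Lemma~7.2]{BC}, \cite[Lemma~2.8]{HvR}}]\label{lem:cone}
Acyclic complexes are closed under cones of chain maps. Hence they are closed under degreewise split extensions.
\end{lemma}

An acyclic complex $N$ has acyclic truncations
\[\tau^{\le m}N=(\cdots\to N^{m-1}\to Z^m\to0)\in\bC^{\le m},\qquad
\tau^{>m}N=(0\to Z^m\to N^m\to\cdots)\in\bC^{\ge m-1}.\]
Since $Z^m$ is the kernel of $d_N^m$, we have the following property.
\begin{itemize}
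\item[(T)] Every chain map from a complex in $\bC^{\le m}$ to $N$ factors through $\tau^{\le m}N$.
\end{itemize}
The cone of $\tau^{\le m}N\to N$ contains $\tau^{>m}N$ as a degreewise split subcomplex, and the quotient is the cone of the identity of $\sigma^{<m}N$. So there is a triangle in $\K(\cE)$
\begin{equation}\label{eq:trunc}
\tau^{\le m}N\to N\to\tau^{>m}N\to\Sigma\tau^{\le m}N.
\end{equation}

\subsection{Degree estimates in the derived category}

The derived category $\D(\cE)$ is the Verdier quotient of $\K(\cE)$ by the acyclic complexes. A chain map vanishes in $\D(\cE)$ if and only if it factors in $\K(\cE)$ through an acyclic complex. Each morphism $X\to Y$ in $\D(\cE)$ is represented by a roof
\begin{equation}\label{eq:roof}
X\leftarrow X'\to Y,\qquad X'=\Sigma^{-1}\cone(X\to N),\quad N\text{ acyclic}.
\end{equation}

Let $\D^{\le m}$, $\D^{\ge m}$ and $\D^{[a,b]}$ be the closures of $\bC^{\le m}$, $\bC^{\ge m}$ and $\bC^{[a,b]}$ under isomorphisms in $\D(\cE)$. By (T), its dual, and the usual criterion for full faithfulness of functors between Verdier quotients, the categories $\D^-(\cE)$, $\D^+(\cE)$ and $\Db(\cE)$ embed fully faithfully in $\D(\cE)$. We identify them with $\bigcup\D^{\le m}$, $\bigcup\D^{\ge m}$ and $\bigcup\D^{[a,b]}$, and we call the objects of $\Db(\cE)$ \emph{bounded}.

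\begin{lemma}\label{lem:estimates}
The following hold in $\D(\cE)$.
\begin{enumerate}
\item If $X\in\bC^{\le m}$, then the roof \eqref{eq:roof} can be chosen with $N\in\bC^{\le m}$, and hence with $X'\in\bC^{\le m+1}$.
\item The class $\D^{\le m}$ is closed under cones. Equivalently, if $X\to Y\to Z\to\Sigma X$ is a triangle with $X\in\D^{\le m}$ and $Z\in\D^{\le m-1}$, then $Y\in\D^{\le m}$.
\item Every finite iterated extension of objects of $\D^{\le m}$ lies in $\D^{\le m+1}$.
\item We have $\Hom(\D^{\le m},\D^{\ge m+2})=0$.
\item For $a\le b$, every morphism from an object of $\D^{\ge a}$ to an object of $\D^{\le b}$ factors through an object of $\D^{[a-2,b]}$. In particular, every object of $\D^{\ge a}\cap\D^{\le b}$ is a summand of an object of $\D^{[a-2,b]}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use (T) to replace $N$ by $\tau^{\le m}N$. Statements (2) and (4) follow at once. By the octahedral axiom, an iterated extension of objects of $\D^{\le m}$ is the last term of a sequence $0=Y_0\to\cdots\to Y_l$ whose successive cones lie in $\D^{\le m}$. By (2) and induction, each $Y_j$ lies in $\D^{\le m+1}$. This proves (3).

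For (5), take a roof \eqref{eq:roof} with $X\in\bC^{\ge a}$ and $Y\in\bC^{\le b}$. The chain map $X'\to Y$ factors through $W=\sigma^{\le b}X'$. In degrees below $a$, the complex $W$ agrees with the acyclic complex $M=\Sigma^{-1}N$. Let $Z$ be the image of $M^{a-2}\to M^{a-1}$ and put
\[W'=(0\to Z\to W^{a-1}\to\cdots\to W^b\to0)\in\bC^{[a-2,b]}.\]
The natural map $W\to W'$ is the identity on $\sigma^{\ge a-1}$. On $\sigma^{\le a-2}$ it induces a map whose cone is isomorphic to the acyclic complex $\Sigma\tau^{\le a-1}M$. Hence $W\cong W'$ in $\D(\cE)$.
\end{proof}

\section{Cauchy sequences and right bounded derived equivalences}

We do not assume that $\cE$ has any infinite coproducts. We show that $\D(\cE)$ nevertheless has a useful supply of them, and use these to recognize equivalences of right bounded derived categories.

\subsection{Definitions and basic properties}

\begin{definition}
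A sequence of objects $X_n\in\D(\cE)$ \emph{tends to $-\infty$} if $X_n\in\D^{\le m_n}$ for integers $m_n\to-\infty$. A sequence of morphisms $X_0\to X_1\to\cdots$ is \emph{Cauchy} if the cones of these morphisms tend to $-\infty$. It \emph{converges} to an object $X$, equipped with compatible morphisms $X_n\to X$, if the cones of the morphisms $X_n\to X$ tend to $-\infty$.
\end{definition}

\begin{lemma}\label{lem:coproducts}
Let $X_n\in\bC^{\le m_n}$ with $m_n\to-\infty$. The direct sum $X=\bigoplus_nX_n$, which is finite in each degree, is a coproduct in $\D(\cE)$.
\end{lemma}

\begin{proof}
Sums of this kind are coproducts in $\K(\cE)$. They preserve acyclicity by Lemma~\ref{lem:cone}, as acyclicity is local. Given morphisms $X_n\to Y$, represent them by roofs \eqref{eq:roof} with $N_n\in\bC^{\le m_n}$. The sum of these roofs is a morphism $X\to Y$ with the given components.

Now let $f\colon X\to Y$ vanish on each $X_n$, and write $f=t^{-1}g$ for chain maps $g$ and $t$. The restriction of $g$ to $X_n$ factors in $\K(\cE)$ through an acyclic complex $N_n$, which we may take in $\bC^{\le m_n}$ by (T). Then $g$ factors through $\bigoplus_nN_n$, so $f=0$.
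\end{proof}

The next lemma is an Eilenberg swindle, of the kind used in \cite{BS}.

\begin{lemma}\label{lem:summands}
The class $\D^{\le m}$ is closed under summands. Moreover, a complex in $\bC^{\le m}$ which vanishes in $\D(\cE)$ is homotopy equivalent to an acyclic complex in $\bC^{\le m}$.
\end{lemma}

\begin{proof}
Let $\cU$ be either $\D^{\le m}\subseteq\D(\cE)$, or the isomorphism closure in $\K(\cE)$ of the acyclic complexes in $\bC^{\le m}$. In both cases $\cU$ is closed under cones, and for $U\in\cU$ the coproduct $\bigoplus_{j\ge0}\Sigma^{2j}U$ exists and lies in $\cU$.

Suppose that $X\oplus X'\in\cU$. The cone of the endomorphism $0\oplus1$ is $X\oplus\Sigma X$, so this object lies in $\cU$. Hence $P=\bigoplus_{j\ge0}\Sigma^jX$ exists and lies in $\cU$. As $P\cong X\oplus\Sigma P$, we get $X\cong\cone(\Sigma P\to P)\in\cU$. Thus $\cU$ is closed under summands. Finally, by (T), a complex in $\bC^{\le m}$ which vanishes in $\D(\cE)$ is a summand in $\K(\cE)$ of an acyclic complex in $\bC^{\le m}$.
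\end{proof}

\begin{proposition}\label{prop:separated}
We have $\bigcap_m\D^{\le m}=0$.
\end{proposition}

\begin{proof}
Let $X_0\in\bC^{\le0}$ represent an object of the intersection. We construct acyclic complexes $N_n\in\bC^{\le-n}$ and chain maps $f_n\colon X_n\to N_n$ such that $X_{n+1}=\Sigma^{-1}\cone(f_n)$ is homotopy equivalent to a complex in $\bC^{\le-n-1}$.

Suppose that $X_n$ is homotopy equivalent to $Y\in\bC^{\le-n}$. In $\D(\cE)$ we have $Y\cong X_0\in\D^{\le-n-2}$. By Lemma~\ref{lem:estimates}(1), there is a chain map $Y'\to Y$ with $Y'\in\bC^{\le-n-1}$ which is invertible in $\D(\cE)$. By Lemma~\ref{lem:summands}, its cone is homotopy equivalent to an acyclic complex $N_n\in\bC^{\le-n}$. Let $f_n$ be the composite $X_n\to Y\to N_n$. Then $X_{n+1}$ is homotopy equivalent to $Y'$, as required.

The projection $X_{n+1}\to X_n$ is degreewise split with kernel $\Sigma^{-1}N_n$. So the tower has a right bounded limit $X_\infty$, which agrees with $X_n$ in degrees $\ge2-n$. The kernel of $X_n\to X_0$ is acyclic by Lemma~\ref{lem:cone}. By locality, so is the kernel of the degreewise split map $X_\infty\to X_0$. Hence $X_\infty\cong X_0$ in $\D(\cE)$.

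For $E\in\cE$, the complex $\Hom_\cE(E,X_n)$ is exact in degrees $>-n$, so $\Hom_\cE(E,X_\infty)$ is exact. Taking for $E$ the terms of $X_\infty$, one builds a contracting homotopy of $X_\infty$ by descending induction on the degree.
\end{proof}

\begin{lemma}\label{lem:lim}
Let $Q_0\to Q_1\to\cdots$ be a sequence whose terms tend to $-\infty$. Then $\lim\Hom(Q_n,Y)=0$ and $\lim^1\Hom(Q_n,Y)=0$ for every $Y\in\D(\cE)$.
\end{lemma}

\begin{proof}
Let $H_k$ be the cone of $1-\mathrm{shift}$ on $\bigoplus_{n\ge k}Q_n$. With respect to the decomposition $Q_k\oplus\bigoplus_{n>k}Q_n$, this endomorphism is triangular with first diagonal entry $1$. Hence $H_k\cong H_{k+1}$. By Lemmas~\ref{lem:coproducts} and~\ref{lem:estimates}(2), the $H_k$ tend to $-\infty$, so $H_0=0$ by Proposition~\ref{prop:separated}. Therefore $1-\mathrm{shift}$ is bijective on $\prod_n\Hom(Q_n,Y)$.
\end{proof}

\begin{proposition}\label{prop:Cauchy}
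Let $X_0\to X_1\to\cdots$ be a sequence in $\D(\cE)$.
\begin{enumerate}
\item If the sequence is Cauchy, then it converges to some object.
\item If it converges to $X$, then every compatible family of morphisms $X_n\to Y$ is induced by a morphism $X\to Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $C_n\in\D^{\le m_n}$ be the cone of $X_n\to X_{n+1}$, where $m_n\to-\infty$. Suppose that a complex representing $X_n$ has been chosen. By Lemma~\ref{lem:estimates}(1), the morphism $\Sigma^{-1}C_n\to X_n$ is represented, up to an isomorphism of its source, by a chain map $R_n\to X_n$ with $R_n\in\bC^{\le m_n+2}$. Represent $X_n\to X_{n+1}$ by the inclusion of $X_n$ into the cone of this chain map. The resulting sequence of complexes stabilizes in each degree. If $X$ is its union, then $X/X_n$ is concentrated in degrees $\le1+\max_{k\ge n}m_k$.

(2) Choose triangles $X_n\to X\to Q_n\to\Sigma X_n$, and morphisms $Q_n\to Q_{n+1}$ completing the given maps to morphisms of triangles. We obtain an exact sequence of inverse systems
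\[\Hom(Q_n,Y)\to\Hom(X,Y)\to\Hom(X_n,Y)\to\Hom(\Sigma^{-1}Q_n,Y).\]
Let $I_n$ be the image of the first map. By Lemma~\ref{lem:lim}, the last system has limit zero, so a compatible family belongs to $\lim(\Hom(X,Y)/I_n)$. The same lemma gives $\lim^1I_n=0$, because $\lim^1$ is right exact. So the family lifts to $\Hom(X,Y)$.
\end{proof}

We will also need a uniform boundedness principle. In the presence of infinite coproducts, the argument appears in \cite[Lemma~6.1]{MN}.

\begin{lemma}\label{lem:uniform}
For every triangle functor $\Psi\colon\D^-(\cA)\to\D^-(\cE)$, there is a $c\ge0$ such that $\Psi(\D^{\le m})\subseteq\D^{\le m+c}$ for all $m$.
\end{lemma}

\begin{proof}
Otherwise there are $X_n\in\D^{\le-n}$ with $\Psi X_n\notin\D^{\le n}$. Each $\Psi X_n$ is a summand of $\Psi(\bigoplus_nX_n)\in\D^-(\cE)$, which contradicts Lemma~\ref{lem:summands}.
\end{proof}

\subsection{Recognizing right bounded derived equivalences}

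The following criterion involves only bounded complexes.

\begin{theorem}\label{thm:minus}
Let $\Psi\colon\D^-(\cA)\to\D^-(\cE)$ be a triangle functor which maps $\Db(\cA)$ into $\Db(\cE)$. Then $\Psi$ is an equivalence if and only if the following conditions hold.
\begin{enumerate}[label=\textup{\textbf{D\arabic*}}]
\item The restriction of $\Psi$ to $\Db(\cA)$ is full.
\item There is an $r\ge0$ such that every $B\in\Db(\cA)$ with $\Psi B\in\D^{\le0}(\cE)$ lies in $\D^{\le r}(\cA)$.
\item For every $C\in\Db(\cE)$, there are $B\in\Db(\cA)$ and a morphism $\Psi B\to C$ with cone in $\D^{\le0}(\cE)$.
\end{enumerate}
\end{theorem}

By shifting, \textbf{D3} gives the same statement with $\D^{\le k}$ in place of $\D^{\le0}$, for any $k$. Fix $c$ as in Lemma~\ref{lem:uniform}. In the next two lemmas, we assume \textbf{D1}--\textbf{D3}.

\begin{lemma}\label{lem:local}
Let $u\colon V\to\Psi Y$ be a morphism in $\D^-(\cE)$ and let $k\in\mathbb Z$. There are $B\in\Db(\cA)$ and morphisms $p\colon\Psi B\to V$ and $g\colon B\to Y$ such that $up=\Psi g$ and $\cone(p)\in\D^{\le k}$.
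\end{lemma}

\begin{proof}
Represent $V$ and $Y$ by right bounded complexes. The composite
\[\sigma^{\ge k}V\to V\to\Psi Y\to\Psi(\sigma^{<k-c}Y)\]
has bounded source, and its target lies in $\D^{\le k-1}$. By Lemma~\ref{lem:estimates}(5), it factors through a bounded object $C\in\D^{\le k-1}$. Form a triangle $C'\to\sigma^{\ge k}V\to C\to\Sigma C'$, and use \textbf{D3} to choose $\Psi B\to C'$ with cone in $\D^{\le k-1}$. Let $p$ be the composite $\Psi B\to C'\to\sigma^{\ge k}V\to V$. Each of the three factors has its cone in $\D^{\le k-1}$, so $\cone(p)\in\D^{\le k}$ by Lemma~\ref{lem:estimates}(3). By construction, $up$ factors through $\Psi(\sigma^{\ge k-c}Y)\to\Psi Y$. As $B$ and $\sigma^{\ge k-c}Y$ are bounded, \textbf{D1} provides $g$.
\end{proof}

\begin{lemma}\label{lem:approximation}
For every morphism $w\colon\Psi Y\to W$ in $\D^-(\cE)$, there are a morphism $y\colon Y\to Z$ in $\D^-(\cA)$ and an isomorphism $\theta\colon\Psi Z\to W$ with $\theta\circ\Psi y=w$.
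\end{lemma}

\begin{proof}
We construct a sequence $Y=Y_0\to Y_1\to\cdots$ and triangles
\[V_n\xrightarrow{u_n}\Psi Y_n\xrightarrow{w_n}W\to\Sigma V_n\]
such that $w_0=w$, the $w_n$ are compatible, and $V_n\in\D^{\le-n}$ for $n\ge1$. Given the $n$th triangle, apply Lemma~\ref{lem:local} to $u_n$ with $k=-n-1$. This gives $p_n\colon\Psi B_n\to V_n$ and $g_n\colon B_n\to Y_n$. Put $Y_{n+1}=\cone(g_n)$ and $V_{n+1}=\cone(p_n)$. The octahedral axiom for $u_np_n=\Psi g_n$ gives the next triangle, with $w_{n+1}$ restricting to $w_n$.

For $n\ge1$, the object $\Psi B_n$ is an extension of $V_n$ by $\Sigma^{-1}V_{n+1}$, so it lies in $\D^{\le1-n}$. By \textbf{D2}, we have $B_n\in\D^{\le r+1-n}$. Thus $(Y_n)$ is Cauchy. By Proposition~\ref{prop:Cauchy}(1), it converges to an object $Z$, which necessarily lies in $\D^-(\cA)$. By the choice of $c$, the sequence $(\Psi Y_n)$ converges to $\Psi Z$. Proposition~\ref{prop:Cauchy}(2) now gives $\theta\colon\Psi Z\to W$ inducing all $w_n$.

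For each $n$, the cone of $\theta$ is the cone of a morphism $\cone(\Psi Y_n\to\Psi Z)\to\Sigma V_n$. Both of these objects tend to $-\infty$. So $\cone(\theta)=0$ by Lemma~\ref{lem:estimates}(2) and Proposition~\ref{prop:separated}.
\end{proof}

The deduction of an equivalence from such a factorization property is familiar from approximation theorems in $K$-theory; compare \cite{Cisinski}.

\begin{proof}[Proof of Theorem~\ref{thm:minus}]
Let $\Psi$ be an equivalence. Then \textbf{D1} is clear, and \textbf{D2} follows from Lemma~\ref{lem:uniform} for $\Psi^{-1}$. For \textbf{D3}, write $C\cong\Psi X$ with $X$ a right bounded complex, and take $B=\sigma^{>-c}X$.

Conversely, assume \textbf{D1}--\textbf{D3}. Let $X$ be a right bounded complex with $\Psi X=0$. For each $m$, we have $\Psi(\sigma^{>m}X)\cong\Sigma^{-1}\Psi(\sigma^{\le m}X)\in\D^{\le m+c+1}$. By \textbf{D2}, the object $\sigma^{>m}X$ lies in $\D^{\le m+c+r+1}$, and by Lemma~\ref{lem:estimates}(2) so does $X$. Hence $X=0$ by Proposition~\ref{prop:separated}. It follows that $\Psi$ reflects isomorphisms.

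Lemma~\ref{lem:approximation} with $Y=0$ shows that $\Psi$ is essentially surjective. Given $f\colon\Psi X\to\Psi Y$, apply the lemma to $(f,1)\colon\Psi(X\oplus Y)\to\Psi Y$. We obtain $(g,s)\colon X\oplus Y\to Z$ with $\theta\circ\Psi g=f$ and $\theta\circ\Psi s=1$. Then $s$ is invertible and $f=\Psi(s^{-1}g)$, so $\Psi$ is full.

Finally, let $g\colon X\to Y$ satisfy $\Psi g=0$, and let $h\colon Y\to\cone(g)$ be the natural map. Then $\Psi h$ is a split monomorphism. By fullness, there is an $h'$ with $\Psi(h'h)=1$. So $h'h$ is invertible, and $hg=0$ gives $g=0$.
\end{proof}

\section{The width and the unbounded derived equivalence}

A triangle functor $\Psi\colon\D(\cA)\to\D(\cE)$ \emph{respects bounds} if it restricts to functors $\Psi^*\colon\D^*(\cA)\to\D^*(\cE)$ for $*\in\{\mathsf b,-,+\}$. The functor $\D(F)$ induced by an exact functor $F$ is an example; Section~\ref{sec:extension} will provide others.

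\begin{definition}
Let $\Psi$ respect bounds. The \emph{width} $\wid_\Psi(E)$ of $E\in\cE$ is the least $n\ge0$ such that $E$ is a summand of $\Psi B$ for some $B\in\D^{[-n,n]}(\cA)$, or $\infty$ if there is no such $n$. We put $\wid_\Psi(\cE)=\sup_E\wid_\Psi(E)$.
\end{definition}

\begin{theorem}\label{thm:unbounded}
For a triangle functor $\Psi\colon\D(\cA)\to\D(\cE)$ which respects bounds, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The functor $\Psi^{\mathsf b}$ is fully faithful and $\wid_\Psi(\cE)<\infty$.
\item The functors $\Psi^-$ and $\Psi^+$ are equivalences, and each object of $\cE$ has finite width.
\item The functor $\Psi$ is an equivalence, and each object of $\cE$ has finite width.
\item The functors $\Psi^-$, $\Psi^+$ and $\Psi$ are equivalences.
\end{enumerate}
\end{theorem}

We first pass from objects of $\cE$ to bounded complexes.

\begin{lemma}\label{lem:width}
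Assume that $\Psi^{\mathsf b}$ is full and that each object of $\cE$ has finite width. Let $C\in\bC^{[a,b]}(\cE)$, and let $n$ bound the widths of its terms. Then $C$ is a summand of $\Psi B$ for a bounded object $B\in\D^{\le b+n+1}(\cA)$. Consequently, every morphism from an object of $\D^+(\cE)$ to an object of $\D^-(\cE)$ factors through $\Psi B$ for some $B\in\Db(\cA)$.
\end{lemma}

\begin{proof}
Consider a triangle $C_1\to C_2\to C_3\to\Sigma C_1$ such that $C_i\oplus U_i\cong\Psi B_i$ with $B_i$ bounded, for $i=1,3$. Adding split triangles gives a triangle
\[\Psi B_1\to C_2\oplus U_1\oplus U_3\to\Psi B_3\to\Sigma\Psi B_1.\]
The last morphism lifts to $\Db(\cA)$. Hence $C_2$ is a summand of $\Psi B_2$ for an extension $B_2$ of $B_3$ by $B_1$. Applying this repeatedly to the brutal truncations of $C$, we find that $C$ is a summand of $\Psi B$, where $B$ is an iterated extension of bounded objects of $\D^{\le b+n}$. The two assertions now follow from parts (3) and (5) of Lemma~\ref{lem:estimates}.
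\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}]
(a)$\Rightarrow$(b). By duality and Theorem~\ref{thm:minus}, it suffices to verify \textbf{D2} and \textbf{D3}. Put $n=\wid_\Psi(\cE)$. Let $B$ be bounded with $\Psi B\in\D^{\le0}$. By Lemma~\ref{lem:estimates}(5), the object $\Psi B$ is a summand of a bounded complex in $\bC^{\le0}$. By Lemma~\ref{lem:width}, it is therefore a summand of $\Psi B'$ for a bounded $B'\in\D^{\le n+1}$. As $\Psi^{\mathsf b}$ is fully faithful, $B$ is a summand of $B'$. Lemma~\ref{lem:summands} gives \textbf{D2} with $r=n+1$.

The essential image $\mathcal I$ of $\Psi^{\mathsf b}$ is a full triangulated subcategory, and each $C\in\Db(\cE)$ is a summand of one of its objects. Taking the cone of the complementary idempotent gives $C\oplus\Sigma C\in\mathcal I$. The morphism $\Sigma^{2j+1}(C\oplus\Sigma C)\to C\oplus\Sigma^{2j+1}C$ which is the identity on $\Sigma^{2j+1}C$ and zero elsewhere has cone $C\oplus\Sigma^{2j+3}C$. By induction, $C\oplus\Sigma^{2j+1}C\in\mathcal I$ for all $j\ge0$. The projection of this object to $C$ has cone $\Sigma^{2j+2}C$, which lies in $\D^{\le0}$ for large $j$. This proves \textbf{D3}.

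(b)$\Rightarrow$(c). Every complex is an extension of a right bounded complex by a left bounded one. So it suffices to show that $\Hom(X,Y)\to\Hom(\Psi X,\Psi Y)$ is bijective for $X,Y\in\D^-(\cA)\cup\D^+(\cA)$. Indeed, $\Psi$ is then fully faithful by the five lemma, and its essential image is a triangulated subcategory containing $\D^-(\cE)$ and $\D^+(\cE)$. There are two cases not covered by the hypothesis.

First, let $X$ be a right bounded complex and let $Y\in\D^+$. For $k\ll0$, Lemmas~\ref{lem:estimates}(4) and~\ref{lem:uniform} show that neither $\Hom(X,Y)$ nor $\Hom(\Psi X,\Psi Y)$ changes when $X$ is replaced by $\sigma^{\ge k}X$. We conclude since $\Psi^+$ is fully faithful.

Next, let $X\in\D^+$ and $Y\in\D^-$. By Lemma~\ref{lem:width}, any morphism $\Psi X\to\Psi Y$ factors through $\Psi B$ with $B$ bounded. The two factors lift, since $\Psi^+$ and $\Psi^-$ are full. This proves surjectivity. Now let $f\colon X\to Y$ satisfy $\Psi f=0$. By Lemma~\ref{lem:estimates}(5), we can factor $f$ as $X\xrightarrow{u}B\xrightarrow{v}Y$ with $B$ bounded. Form a triangle $Y'\xrightarrow{i}B\xrightarrow{v}Y\to\Sigma Y'$. Then $Y'\in\D^-$, and $\Psi u$ factors through $\Psi i$. By the surjectivity just proved, $\Psi u=\Psi(iw)$ for some $w\colon X\to Y'$. As $\Psi^+$ is faithful, $u=iw$. Hence $f=viw=0$.

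(c)$\Rightarrow$(d). By duality, it suffices to show that $\Psi X\in\D^-(\cE)$ implies $X\in\D^-(\cA)$. Let $i\colon\sigma^{>0}X\to X$ be the inclusion. By Lemma~\ref{lem:width}, the morphism $\Psi i$ factors through $\Psi B$ with $B$ bounded, so $i$ factors through $B$. In the Verdier quotient $\D(\cA)/\D^-(\cA)$, the morphism $i$ is therefore both zero and invertible, and so $X$ vanishes there. As $\D^-(\cA)$ is thick by Lemma~\ref{lem:summands}, it contains $X$.

(d)$\Rightarrow$(a). By Lemma~\ref{lem:uniform} and its dual, there is a $c\ge0$ with $\Psi^{-1}(\cE)\subseteq\D^{\ge-c}\cap\D^{\le c}$. Lemma~\ref{lem:estimates}(5) gives $\wid_\Psi(\cE)\le c+2$.
\end{proof}

Under a growth condition on $\cE$, the assumption on widths in (c) is redundant.

\begin{proposition}\label{prop:growth}
Let $\cE$ be linear over a field. Assume that for all $E,E'\in\cE$ there is a $\lambda$ with $\dim\Hom_{\D(\cE)}(E,\Sigma^nE')\le\lambda^n$ for all $n\ge1$. If $\Psi\colon\D(\cA)\to\D(\cE)$ is a triangle equivalence which respects bounds, then the conditions of Theorem~\ref{thm:unbounded} hold.
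\end{proposition}

\begin{proof}
Let $E\in\cE$. Put $W=\bigoplus_{n\ge1}\Sigma^nE^{\oplus n!}$ and write $W\cong\Psi X$. By Lemma~\ref{lem:estimates}(5), the morphism $\Psi(\sigma^{>0}X)\to W$ factors through some $v\colon C\to W$ with $C$ bounded. For large $n$, we have $\dim\Hom(C,\Sigma^nE)<n!$. Hence some nontrivial linear combination $\pi$ of the $n!$ projections $W\to\Sigma^nE$ satisfies $\pi v=0$. The morphism $\pi$ is a split epimorphism, and it factors through $\Psi(\sigma^{\le0}X)$. So $\Psi^{-1}E\in\D^-(\cA)$ by Lemma~\ref{lem:summands}. Dually, $\Psi^{-1}E\in\D^+(\cA)$. By Lemma~\ref{lem:estimates}(5), the object $E$ has finite width, so (c) holds.
\end{proof}

Over a finite-dimensional algebra $\Lambda$, taking a minimal syzygy multiplies the dimension of a module by at most $\dim\Lambda$. So the proposition applies to $\smod\Lambda$, and all parts of Theorem~\ref{thm:intro} are established.

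\section{Extending bounded derived equivalences}\label{sec:extension}

Let $\K_\infty(\cE)$ be the dg nerve of the dg category of complexes over $\cE$. It is a stable $\infty$-category \cite[Proposition~1.3.2.10]{HA}, whose cofiber sequences are, up to equivalence, the degreewise split short exact sequences. Let $\D_\infty(\cE)$ be its Verdier quotient by the acyclic complexes \cite[Theorem~I.3.3]{NS}. This is a stable $\infty$-category with homotopy category $\D(\cE)$, and exact functors out of it correspond to exact functors out of $\K_\infty(\cE)$ which annihilate the acyclic complexes. Superscripts $\mathsf b,-,+$ denote the evident full subcategories. Equivalences of stable $\infty$-categories are detected on homotopy categories, so $\Db_\infty(\cE)$ is also the quotient of $\K^{\mathsf b}_\infty(\cE)$ by the bounded acyclic complexes.

Theorem~\ref{thm:extension} will follow from Theorem~\ref{thm:unbounded} and the next result, in which $\Phi$ need not be an equivalence.

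\begin{theorem}\label{thm:functor}
Every exact functor $\Phi\colon\Db_\infty(\cA)\to\Db_\infty(\cE)$ of finite amplitude extends to an exact functor $\D_\infty(\cA)\to\D_\infty(\cE)$ which respects bounds.
\end{theorem}

\begin{lemma}\label{lem:colimit}
A diagram $X_0\to X_1\to\cdots$ in $\D_\infty(\cE)$ which is Cauchy in $\D(\cE)$ has a colimit, and converges to it.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:Cauchy}(1), the sequence converges to some $X$ in $\D(\cE)$. Since $\pi_0\lim\Map(X_n,X)\to\lim\pi_0\Map(X_n,X)$ is surjective, the morphisms $X_n\to X$ lift to a cocone. Their cofibers form a diagram $(Q_n)$ whose terms tend to $-\infty$. For every $Y$, Lemma~\ref{lem:lim} and the Milnor sequence show that the limit of the mapping spectra from $Q_n$ to $Y$ vanishes. Hence the cocone is a colimit.
\end{proof}

Call an exact functor $H\colon\K^*_\infty(\cA)\to\D_\infty(\cE)$ \emph{$c$-controlled} if, for all $m$, it sends those complexes in its domain which lie in $\bC^{\le m}$ to $\D^{\le m+c}$, and those which lie in $\bC^{\ge m}$ to $\D^{\ge m-c}$.

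\begin{lemma}\label{lem:Kan}
Let $\cK'\subseteq\cK$ be one of the inclusions $\K^{\mathsf b}_\infty(\cA)\subseteq\K^-_\infty(\cA)$ and $\K^+_\infty(\cA)\subseteq\K_\infty(\cA)$. Every $c$-controlled exact functor $H$ on $\cK'$ extends to a $c$-controlled exact functor $\overline H$ on $\cK$.
\end{lemma}

\begin{proof}
For $X\in\cK$, put $X_n=\sigma^{\ge-n}X\in\cK'$. Each $Y\in\cK'$ is left bounded, so for fixed $i$ the map $\Hom_{\K(\cA)}(\Sigma^iY,X_n)\to\Hom_{\K(\cA)}(\Sigma^iY,X)$ is bijective for large $n$. Hence $\colim_n\Map(Y,X_n)\to\Map(Y,X)$ is an equivalence. Its fibers $\colim_n\Map_{/X}(Y,X_n)$ are therefore contractible. By Quillen's Theorem~A \cite[Theorem~4.1.3.1]{HTT}, the functor $\mathbb N\to\cK'_{/X}$ given by $n\mapsto X_n$ is cofinal.

The cone of $HX_n\to HX_{n+1}$ lies in $\D^{\le c-n-1}$, so $(HX_n)$ has a colimit by Lemma~\ref{lem:colimit}. It follows that the pointwise left Kan extension $\overline H$ of $H$ exists \cite[\S4.3.2]{HTT}. It extends $H$, and $\overline HX=\colim_nH(\sigma^{\ge-n}X)$. Brutal truncations preserve degreewise split short exact sequences, and colimits preserve cofiber sequences. So $\overline H$ is exact.

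If $X\in\cK$ lies in $\bC^{\ge m}$, then $X\in\cK'$, and so $\overline HX\in\D^{\ge m-c}$. If $X$ lies in $\bC^{\le m}$, then $HX_n\in\D^{\le m+c}$ for all $n$. For large $n$, the cone of $HX_n\to\overline HX$ lies in $\D^{\le m+c-1}$ by Lemma~\ref{lem:colimit}. Lemma~\ref{lem:estimates}(2) gives $\overline HX\in\D^{\le m+c}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:functor}]
By Lemma~\ref{lem:estimates}(3) and its dual, the functor $\K^{\mathsf b}_\infty(\cA)\to\D_\infty(\cE)$ induced by $\Phi$ is $c$-controlled for some $c$. The dual of the first case of Lemma~\ref{lem:Kan} extends it to $\K^+_\infty(\cA)$. The second case then extends it to a $c$-controlled exact functor $H$ on $\K_\infty(\cA)$. Note that $H$ annihilates bounded acyclic complexes.

Let $N$ be acyclic and consider the triangles \eqref{eq:trunc}. If $N$ is right bounded, then $\tau^{>m}N$ is bounded, so $HN\cong H(\tau^{\le m}N)\in\D^{\le m+c}$ for all $m$. Thus $HN=0$ by Proposition~\ref{prop:separated}. If $N$ is left bounded, then $HN\cong H(\tau^{>m}N)\in\D^{\ge m-1-c}$ for all $m$, and $HN=0$ by the dual of that proposition. For general $N$, these two cases and \eqref{eq:trunc} give $HN=0$.

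So $H$ descends to $\D_\infty(\cA)$. The resulting functor extends $\Phi$, by the universal property of $\Db_\infty(\cA)$ as a quotient. It preserves $\D^-$ and $\D^+$ because $H$ is $c$-controlled.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
Assume (a), and let $\Psi$ be the extension given by Theorem~\ref{thm:functor}. Since $\Phi^{-1}$ has finite amplitude, Lemma~\ref{lem:estimates}(5) gives $\wid_\Psi(\cE)<\infty$. So (b) follows from Theorem~\ref{thm:unbounded}. Conversely, (b) implies (a) by Lemma~\ref{lem:uniform} and its dual. It is clear that (b) implies (c).

Now let $\cE$ be abelian, and let $\Psi$ be a triangle equivalence as in (c). We claim that $\Psi$ respects bounds. Let $X\in\D^-(\cA)$, and let $Y$ be a complex representing $\Psi(\bigoplus_{j\ge0}\Sigma^jX)$. The chain map $q$ from $Y$ to the stalk complex $Q=\operatorname{coker}d_Y^{-1}$ induces a monomorphism on $H^0$. As $\Psi^{-1}Q$ is bounded, Lemma~\ref{lem:estimates}(4) gives $\Hom(\Sigma^j\Psi X,Q)=0$ for large $j$. For such $j$, the map $q$ vanishes on the summand $\Sigma^j\Psi X$ of $Y$, and so $H^j(\Psi X)=0$. Hence $\Psi X\in\D^-(\cE)$. Together with the dual argument, this proves the claim.

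Each object of $\cE$ has finite width, because $\Psi^{\mathsf b}$ is an equivalence. By Theorem~\ref{thm:unbounded}, the functors $\Psi^-$ and $\Psi^+$ are equivalences. Again Lemma~\ref{lem:uniform} and its dual give (a).
\end{proof}

\section{Examples and applications}

\subsection{Examples}

\begin{example}
Let $\cE=\operatorname{coh}\mathbb P^d$ over a field, with $d\ge1$. Let $\cA$ consist of the finite direct sums of $\mathcal O(-d),\dots,\mathcal O$, with the split exact structure. There are no nonzero maps from $\cA$ to $\mathcal O(-d-1)$, nor from $\mathcal O(1)$ to $\cA$. So $\cA$ is neither preresolving nor precoresolving. By \cite{Beilinson78}, the functor $\Db(\cA)\to\Db(\cE)$ is fully faithful, and the resolution of the diagonal represents each sheaf by a complex in $\bC^{[-d,d]}(\cA)$. Thus Theorem~\ref{thm:intro} applies and gives $\K(\cA)\simeq\D(\operatorname{coh}\mathbb P^d)$.
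\end{example}

\begin{example}\label{ex:sharp}
The finiteness of the widths cannot be omitted from (b) or (c) in Theorem~\ref{thm:unbounded}.

For (b), let $\cA$ be the category of projectives in $\cE=\smod k[x]/(x^2)$. These are also the injectives, so the embedding induces equivalences on $\D^-$ and $\D^+$. However, the complete resolution of $k$ is a nonzero object in the kernel of $\D(\cA)\to\D(\cE)$; compare \cite[Remark~3.10]{HvR}.

For (c), let $R$ be a von Neumann regular ring of infinite global dimension, such as a sufficiently large free Boolean ring \cite{Pierce}. An acyclic complex of projectives with flat cycles is contractible \cite{NeemanFlat}, and all $R$-modules are flat. Since every complex has a projective resolution, $\K(\operatorname{Proj}R)\to\D(\operatorname{Mod}R)$ is an equivalence. A module of width $n$ has projective dimension at most $n$, so (a) fails.
\end{example}

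\begin{example}
Let $\cE$ be the category of $\mathbb N$-graded vector spaces of finite total dimension. Applying $\Sigma^n$ to the $n$th graded component defines an autoequivalence of $\Db_\infty(\cE)$ of infinite amplitude. By Theorem~\ref{thm:extension}, it does not extend to a triangle autoequivalence of $\D(\cE)$.
\end{example}

\subsection{Application: triangle equivalences between exact categories}

We use the universal property of the bounded derived $\infty$-category of an exact category $\cA$ (see \cite{BCKW} and the introduction of \cite{Klemenc}): an additive functor from $\cA$ to a stable $\infty$-category which sends conflations to cofiber sequences extends to an exact functor on $\Db_\infty(\cA)$. We also use that $\Hom_{\Db(\cA)}(A,\Sigma^nA')$ vanishes for $n<0$ and is the Yoneda group $\operatorname{Ext}^n(A,A')$ for $n\ge0$ \cite[\S4.2]{Krause}. The first two paragraphs below are the standard argument for realization functors; compare \cite{BBD,CHZ}.

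\begin{proof}[Proof of Corollary~\ref{cor:Morita}]
The full subcategory of $\Db_\infty(\cE)$ spanned by $G(\cA)$ has discrete mapping spaces. So $G|_\cA$ lifts to a functor $\cA\to\Db_\infty(\cE)$. A conflation $A'\rightarrowtail A\twoheadrightarrow A''$ gives a triangle $GA'\to GA\to GA''\to\Sigma GA'$. Since $\Hom(\Sigma GA',GA'')=0$, the nullhomotopy of $GA'\to GA''$ is unique up to homotopy. Hence the lift sends the conflation to a cofiber sequence. Let $\Phi\colon\Db_\infty(\cA)\to\Db_\infty(\cE)$ be its exact extension.

By the same vanishing, the third morphism of the above triangle is determined by the first two \cite[Corollaire~1.1.10]{BBD}. So $\Phi$ and $G$ agree on $\operatorname{Ext}^1$. Every higher extension is a Yoneda product of conflations, so they agree on all groups $\Hom(A,\Sigma^nA')$. By induction on the lengths of complexes, $\Phi$ is fully faithful. Its image contains $G(\cA)$, which generates $\Db(\cE)$ as a triangulated category. Thus $\Phi$ is an equivalence, and it has finite amplitude because $G$ does.

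By Lemma~\ref{lem:estimates}(5), there is an $n$ such that each $E\in\cE$ is a summand of $GB$ for some $B\in\bC^{[-n,n]}(\cA)$. The object $\Phi^{-1}GB$ is an iterated extension of the objects $\Sigma^{-i}B^i$. Lemmas~\ref{lem:estimates}(3) and~\ref{lem:summands} and their duals give $\Phi^{-1}E\in\D^{\ge-n-1}\cap\D^{\le n+1}$. So Theorem~\ref{thm:extension} applies to $\Phi$.

For the last assertion, suppose that there are $A_n\in\cA$ with $GA_n\notin\D^{\ge-n}\cap\D^{\le n}$. If $A$ is their coproduct or product in $\cA$, then each $GA_n$ is a summand of the bounded object $GA$. This contradicts Lemma~\ref{lem:summands} or its dual. The same argument applies to $G^{-1}$.
\end{proof}

\begin{example}
Let $\cE$ be any abelian category, and let $\cA$ be the heart of a t-structure on $\Db(\cE)$ whose aisle lies between two shifts of the standard aisle. If a realization functor $\Db(\cA)\to\Db(\cE)$ is an equivalence, then Corollary~\ref{cor:Morita} gives $\D(\cA)\simeq\D(\cE)$. This covers every Happel--Reiten--Smal\o{} tilt satisfying the criterion of \cite{CHZ}, whether or not the torsion pair is tilting or cotilting.
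\end{example}

\begin{example}
Let $X$ be a complex algebraic variety, and take rational coefficients. The bounded constructible derived category of $X$ is the bounded derived category both of the perverse sheaves \cite{Beilinson87} and of the constructible sheaves \cite{Nori}. The amplitude is at most $\dim X$ in both directions. Hence these two abelian categories have equivalent unbounded derived categories.
\end{example}

\section{A comparison to the theorem of Henrard and van Roosmalen}

Let $\cE$ now be deflation-exact, and let $F\colon\cA\to\cE$ be the embedding of a full additive subcategory. Give $\cA$ the largest deflation-exact structure for which $F$ is exact \cite[\S6]{HvR}. If $\cA$ is preresolving, this consists of all conflations of $\cE$ with terms in $\cA$.

Following Keller \cite[Theorem~12.1]{Keller}, Henrard and van Roosmalen also consider two weaker conditions. Condition \textbf{C1} asks that each object of $\cE$ receive a deflation from an object of $\cA$. Condition \textbf{C2}$'$ asks that, for each deflation $Y\twoheadrightarrow A$ of $\cE$ with $A\in\cA$, some deflation $A'\twoheadrightarrow A$ of $\cA$ factor through it. If $\cA$ is preresolving, or satisfies these two conditions, then $\D^-(F)$ is an equivalence \cite[Theorems~1.1(1) and~1.2]{HvR}. We use this as input. The first part of the next theorem contains the unbounded statement \cite[Theorem~1.1(3)]{HvR}, and the second part gives converses to it.

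\begin{theorem}\label{thm:comparison}
\leavevmode
\begin{enumerate}
\item Let $\cA$ be preresolving, or let it satisfy \textbf{C1} and \textbf{C2}$'$. If $\wid_F(\cE)<\infty$, in particular if $\resdim_\cA(\cE)<\infty$, then $\D^+(F)$ and $\D(F)$ are equivalences.
\item Let $\cA$ be preresolving. Assume either that $\resdim_\cA(E)<\infty$ for each $E\in\cE$, or that $\cE=\smod\Lambda$ for a finite-dimensional algebra $\Lambda$ and $\cA$ is closed under summands. Then $\D(F)$ is an equivalence if and only if $\resdim_\cA(\cE)<\infty$.
\end{enumerate}
\end{theorem}

Clearly $\wid_F(E)\le\resdim_\cA(E)$. For the second part, we need an inequality in the other direction.

\begin{lemma}\label{lem:resdim}
Let $\cA$ be preresolving. If $\cA$ is closed under summands in $\cE$, or if all objects of $\cE$ have finite resolution dimension, then $\resdim_\cA(E)\le\wid_F(E)+3$ for all $E\in\cE$.
\end{lemma}

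\begin{proof}
Let $\wid_F(E)=n<\infty$, and choose a resolution $P\to E$ with $P\in\bC^{\le0}(\cA)$. As $\D^-(F)$ is an equivalence, $P$ is a summand of an object of $\D^{[-n,n]}(\cA)$. By the dual of Lemma~\ref{lem:summands}, it is isomorphic in $\D(\cA)$ to some $Y\in\bC^{\ge-n}(\cA)$. Represent this isomorphism by a roof $P\leftarrow Q\xrightarrow{t}Y$ as in Lemma~\ref{lem:estimates}(1). The map $Q\to P$ is degreewise split with acyclic kernel. So the cone
\[\cdots\to Q^{-1}\to Q^0\to Q^1\oplus E\to0\]
of $Q\to E$ is acyclic in $\cE$, by Lemma~\ref{lem:cone}. Let $A^0$ be the pullback of $Q^0\twoheadrightarrow Q^1\oplus E$ along the inclusion of $E$. It is the kernel of the deflation $Q^0\twoheadrightarrow Q^1$, so it lies in $\cA$. We obtain a resolution $\cdots\to Q^{-1}\to A^0\to E$. If $K$ is the kernel in $\cE$ of $Q^{-n-1}\to Q^{-n}$, then
\[\resdim_\cA(E)\le n+2+\resdim_\cA(K).\]

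The complex $M=\Sigma^{-1}\cone(t)$ agrees with $Q$ in degrees $\le-n$ and vanishes in $\D(\cA)$. So $1_M=gf+dh+hd$ for chain maps $M\xrightarrow{f}N\xrightarrow{g}M$, with $N$ acyclic in $\cA$. Restricting this identity to $K$ shows that $1_K$ factors through $Z^{-n-1}(N)\oplus M^{-n-2}\in\cA$. If $\cA$ is closed under summands, we are done.

In the other case, choose conflations $K_{j+1}\rightarrowtail A_j\overset{p_j}{\twoheadrightarrow}K_j$ with $K_0=K$, $A_j\in\cA$, and $K_j=0$ for large $j$. Suppose that $K_j$ is a summand of some $A\in\cA$, with maps $i\colon K_j\to A$ and $r\colon A\to K_j$ such that $ri=1$. In the composite
\[A_j\oplus A\xrightarrow{p_j\oplus1}K_j\oplus A\xrightarrow{\left(\begin{smallmatrix}0&r\\ i&1-ir\end{smallmatrix}\right)}K_j\oplus A\xrightarrow{(0\ \,1)}A,\]
the middle map is an involution and the outer maps are deflations. So the composite is a deflation. Its kernel is $K_{j+1}\oplus K_j$, which therefore lies in $\cA$. By induction, this holds for all $j$. Grouping consecutive terms in the two possible ways, we find that both $A'=\bigoplus_{j\ge1}K_j$ and $K\oplus A'$ lie in $\cA$. Hence $\resdim_\cA(K)\le1$.
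\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
Since $\D^-(F)$ is an equivalence, $\Db(F)$ is fully faithful. So (1) follows from Theorem~\ref{thm:intro}(2). In (2), sufficiency follows from (1). Conversely, if $\D(F)$ is an equivalence, then $\wid_F(\cE)<\infty$ by Theorem~\ref{thm:intro}(3), and Lemma~\ref{lem:resdim} gives $\resdim_\cA(\cE)<\infty$.
\end{proof}

\end{document}
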